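\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rec}[thm]{Recall}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{subsection}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Psh}{\mathcal P}
\newcommand{\two}{\mathbf 2}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\comma}{\mathbin{\downarrow}}
\newcommand{\qCat}{\mathrm{qCat}}
\newcommand{\CatV}{\mathrm{Cat}_{\V}}
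\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\MOD}{\mathbb{M}\mathrm{od}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\title{Composites in the calculus of modules for $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Riehl and Verity proved that the modules in any $\infty$-cosmos form a virtual equipment. We determine when this is a genuine equipment. We lift it to a virtual $\infty$-equipment, show that every composite of modules is automatically homotopy coherent, and prove that all composites exist if and only if spans reflect into modules compatibly with base change along fibrations. We then make this condition explicit for categories enriched in any presentable cartesian closed base, for all slices of these, and for quasi-categories with any prescribed set of limits. Colimits turn out not to be enough: modules between $(\infty,n)$-categories over a non-empty base $B$, with $n\geq1$, compose if and only if $n=1$ and $B$ is an $\infty$-groupoid.
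\end{abstract}

\maketitle

\section{Introduction}

The calculus of modules of Riehl and Verity \cite{RV} is a language for Kan extensions, exact squares and limits that makes sense in every $\infty$-cosmos $\K$. It rests on their Theorem 4.2.6: the objects, functors and modules of $\K$ form a \emph{virtual equipment} $\Mod_\K$, as defined by Cruttwell and Shulman \cite{CS}. In a virtual equipment a string of modules can be the source of a cell, but it need not have a composite. If every string has one, we say that \emph{modules compose} in $\K$. In that case $\Mod_\K$ is an ordinary proarrow equipment.

Riehl and Verity attribute the lack of composites to the lack of colimits in their axioms, and they note in \cite{Scratch} that in particular examples composites can be built from fibrewise coinverters. In bicategories this construction goes back to Street \cite{Street}, and sufficient conditions for it were studied by Carboni, Johnson, Street and Verity \cite{CJSV}. Leoncini \cite[5.6, 5.7]{Leoncini} has recently given a sufficient condition for an $\infty$-cosmos, in terms of reflections of two-sided fibrations, and verified it for quasi-categories. Homotopy coherent equipments have been constructed by other methods for $(\infty,1)$-categories \cite{AF} and for internal $\infty$-categories \cite{Ruit}. These results suggest that modules should compose coherently in any $\infty$-cosmos with enough colimits. We show that coherence is indeed automatic, that no supply of colimits is enough, and what the exact condition is.

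After fixing notation in \S\ref{sec:background}, we treat an arbitrary $\infty$-cosmos in \S\ref{sec:composites}. Theorem~\ref{thm:coherent} lifts $\Mod_\K$ to a virtual $\infty$-equipment $\MOD(\K)$. The lift itself needs little beyond the arguments of \cite{RV}. The point is that every composite in $\Mod_\K$, although defined by a bijection between sets of cells, is also a composite in $\MOD(\K)$. Theorem~\ref{thm:criterion} then shows that three conditions are equivalent: modules compose; $\MOD(\K)$ is an $\infty$-equipment; every span has a reflection into modules, and reflections satisfy base change along cartesian fibrations in one variable and cocartesian fibrations in the other. That suitably stable reflections yield composites is the idea of the earlier work just cited. Here we add the converse, the coherence, and the reduction to base change along fibrations. It follows that modules compose, and have right extensions and liftings, in every presentable $\infty$-cosmos whose fibrations are exponentiable.

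In \S\ref{sec:enriched} we consider categories enriched in a presentable cartesian closed quasi-category $\V$. An object $x$ of $\V$ determines a $\V$-enriched groupoid $Rx$, whose objects are the points of $x$ and whose hom-objects are the objects of paths in $x$. Our main classification, Theorem~\ref{thm:enriched}, says that modules between $\V$-categories compose if and only if $R$ is fully faithful and its image is closed under pullbacks over arbitrary $\V$-groupoids. This holds for $(m,1)$-categories for every $m$. It fails for $(\infty,n)$-categories for every $n\geq2$, although their $\infty$-cosmos is presentable and cartesian closed. There is no conflict with the composition of enriched profunctors \cite{HBimod,Leoncini}. As is classical \cite{Street}, those correspond to cofibrations rather than to fibrations.

In \S\ref{sec:slices-limits} we settle two further families. For a non-empty $\V$-category $B$, modules compose in the slice over $B$ if and only if they compose before slicing and $B$ is groupoidal (Theorem~\ref{thm:slices}). Modules between quasi-categories with limits of shapes in a set $\Phi$ compose if and only if $\Phi$ is weakly sound (Theorem~\ref{thm:limits}). Thus they compose for finite limits and for finite products, but not for countable products.

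The criterion of \S\ref{sec:composites} also applies to non-cartesian bases of enrichment and to Rezk objects in a general model category. We do not make it explicit in those cases.

\section{Background}\label{sec:background}

In \S\ref{ssec:modules} we recall the facts about modules that we use. In \S\ref{ssec:corep} we record a lemma that promotes statements about path components to statements about spaces.

\subsection{Spans and modules}\label{ssec:modules}

We use the term $\infty$-cosmos as in \cite{RV}, so that only finite limits are required. All our notions are invariant under equivalence. We therefore replace functors by isofibrations without comment, and all pullbacks are homotopy pullbacks. Conversely, we specify examples by giving an $(\infty,2)$-category with finite limits and finite cotensors. Any such is presented by an $\infty$-cosmos: take the injectively fibrant enriched presheaves, in a larger universe if necessary, that are equivalent to representables.

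We write $\Fun_Z(X,Y)$ for the quasi-category of functors over $Z$ and $\Map_Z(X,Y)$ for its maximal Kan complex. The quasi-category of spaces is $\Sp$.

\begin{rec}[modules]\label{rec:modules}
A \emph{span} from $A$ to $C$ is a functor $(q,p)\colon X\to A\times C$. Its \emph{restriction} along $f\colon A'\to A$ and $g\colon C'\to C$ is its pullback $X(g,f)$ along $f\times g$. The arrow object $A^\two$ is a span via codomain and domain, in that order. Thus $A^\two\times_AX=q\comma A$ and $X\times_CC^\two=C\comma p$. We put
\[X^\sharp=A^\two\times_AX\times_CC^\two\simeq(q\comma A)\times_X(C\comma p).\]
Identity arrows define maps of spans from $X$ to each of $q\comma A$, $C\comma p$ and $X^\sharp$.

We call $X$ \emph{two-sided} if $X\to q\comma A$ has a left adjoint and $X\to C\comma p$ has a right adjoint, both over $A\times C$. By \cite[3.1.5]{RV} this means that $X$ is cocartesian on the left and cartesian on the right. A \emph{module} is a two-sided span $H$ that is \emph{groupoidal}, meaning that every $\Fun_{A\times C}(X,H)$ is a Kan complex. The modules from $A$ to $C$ form a quasi-category $\Mod(A,C)$.

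The following facts are proved in \cite[\S3.1]{RV}. Comma objects are modules. Modules and two-sided spans are closed under restriction. The pullback $X\times_BY$ of two adjacent two-sided spans is two-sided. The left leg $q$ of a module is a cocartesian fibration whose cocartesian arrows are those inverted by $p$, and dually.
\end{rec}

For a span $H$ from $A$ to $C$, write $H^\two_C=H^\two\times_{C^\two}C$ for the object of arrows inverted by $p$, and define $H^\two_A$ likewise.

\begin{lem}\label{lem:modules}
A span $H$ is a module if and only if the canonical maps
\begin{equation}\label{eq:lifting}
H^\two_C\longrightarrow q\comma A,\qquad H^\two_A\longrightarrow C\comma p
\end{equation}
are equivalences. In that case their inverses define transport functors $q\comma A\to H\leftarrow C\comma p$, natural in $H$, and
\begin{equation}\label{eq:arrows}
H^\two\simeq(q\comma A)\times_H(C\comma p).
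\end{equation}
If $e,e'\colon1\to H$ lie over $(a,c)$ and $(a',c')$, then transport of $e$ and $e'$ gives
\begin{equation}\label{eq:homs}
e\comma e'\simeq(a\comma a')\times_{H(c,a')}(c\comma c').
\end{equation}
\end{lem}

\begin{proof}
Apply \cite[2.4.5]{RV} in $\K/C$ and $\K/A$. It shows that the maps \eqref{eq:lifting} are equivalences for a module, and that $H$ is two-sided whenever they are equivalences. In the latter case, pulling the first map back along $H\to q\comma A$ shows that the object of arrows inverted by $(q,p)$ is $H$ itself. So $H$ is groupoidal.

Composition $H^\two_C\times_HH^\two_A\to H^\two$ is an equivalence. Indeed, after applying $\Fun(T,-)$ this is the unique factorization of an arrow as a $q$-cocartesian arrow followed by an arrow inverted by $q$. This gives \eqref{eq:arrows}. The fibre over $(e,e')$ is $(a\comma A)\times_H(C\comma c')$. This cospan lies over $A\times\{c\}\to A\times C\leftarrow\{a'\}\times C$, whose pullback is terminal. Taking fibres over that pullback gives \eqref{eq:homs}.
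\end{proof}

In particular, $\Mod(A,C)$ is closed under finite limits of spans. In $\qCat$ there is an equivalence $\Mod(A,C)\simeq\Fun(C\op\times A,\Sp)$, natural in $A$ and $C$, which sends a module to its diagram of fibres \cite{HHLN,Stevenson}.

\begin{rec}[cells and composites]\label{rec:cells}
The \emph{span of a string} of modules $E_1,\dots,E_n$ from $A_0$ to $A_n$ is $P=E_1\times_{A_1}\dots\times_{A_{n-1}}E_n$. It is two-sided if $n\geq1$, and it is the identity span if $n=0$. Given functors $A_0\to B$ and $A_n\to D$ and a module $H$ from $B$ to $D$, the cells of $\Mod_\K$ with this boundary are the elements of $\pi_0\Map_{B\times D}(P,H)$.

A map $\mu\colon P\to L$ to a module from $A_0$ to $A_n$ is a \emph{composite} if
\begin{equation}\label{eq:composite}
\Map_{B\times D}(F\times_{A_0}L\times_{A_n}G,H)\longrightarrow\Map_{B\times D}(F\times_{A_0}P\times_{A_n}G,H)
\end{equation}
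is always bijective on $\pi_0$. Here $F$ and $G$ range over the spans of strings ending at $A_0$ and starting at $A_n$, their outer ends carry arbitrary functors to $B$ and $D$, and $H$ is any module.
\end{rec}

\subsection{A criterion for corepresentability}\label{ssec:corep}

The following is a variant of a criterion for initial objects due to Nguyen, Raptis and Schrade \cite{NRS}.

\begin{lem}\label{lem:corep}
Let $\mathcal M$ be a quasi-category with finite limits, let $F\colon\mathcal M\to\Sp$ preserve them, and let $\xi\in F(L)$. Suppose that the induced map $\Map(L,H)\to F(H)$ is surjective on $\pi_0$ for all $H$, and that every endomorphism of $L$ fixing the component of $\xi$ is invertible. Then $\Map(L,-)\to F$ is an equivalence.
\end{lem}

\begin{proof}
We must show that $w=(L,\xi)$ is initial in the quasi-category of elements of $F$. That quasi-category has finite limits. By hypothesis $w$ maps to every object, and its endomorphisms are invertible. A map $S^k\to\Map(w,y)$, with $k\geq0$, is a map $w\to y^{S^k}$. Let $w'\to w$ be the pullback along it of the diagonal $y\to y^{S^k}$, and choose a map $w\to w'$. The resulting endomorphism of $w$ is invertible, so $w'\to w$ has a section. Hence the given map from $S^k$ is homotopic to a constant. As $\Map(w,y)$ is non-empty, it is contractible.
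\end{proof}

\section{Composites of modules}\label{sec:composites}

Throughout this section $\K$ is an arbitrary $\infty$-cosmos. In \S\ref{ssec:equivalences} we study the maps of spans that modules cannot distinguish from equivalences. We use them in \S\ref{ssec:coherent} to prove that composites are coherent, and in \S\ref{ssec:criterion} to characterize their existence. The presentable case is treated in \S\ref{ssec:presentable}.

\subsection{Module equivalences}\label{ssec:equivalences}

\begin{defn}[reflections]
A map $u\colon X\to Y$ of spans from $A$ to $C$ is a \emph{module equivalence} if $\Map_{A\times C}(u,H)$ is an equivalence for every module $H$. It is \emph{stable} if all its restrictions $u(g,f)$ are module equivalences. A \emph{reflection} of $X$ is a module equivalence from $X$ to a module.
\end{defn}

\begin{obs}\label{obs:equivalences}
Module equivalences have the 2-of-3 property, and reflections are unique when they exist. We use two further facts.
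\begin{enumerate}
\item A module equivalence over $A'\times C'$ is also one over $A\times C$, for any $f\colon A'\to A$ and $g\colon C'\to C$. This is because $\Map_{A\times C}(-,H)\simeq\Map_{A'\times C'}(-,H(g,f))$.
\item If $u$ has a left or right adjoint over $Z$, then its pullback along any $Z'\to Z$ is a module equivalence with respect to any $Z'\to A\times C$. As in \cite[4.4.4]{RV}, the adjunction survives pullback and postcomposition, and $\Fun_{A\times C}(-,H)$ turns it into an adjunction between Kan complexes.
\end{enumerate}
\end{obs}

\begin{lem}\label{lem:sharp}
Let $X$ be a span from $A$ to $C$, with canonical map $\eta\colon X\to X^\sharp$.
\begin{enumerate}
\item The map $\eta$ is a module equivalence.
\item So is $\eta(g,f)$, if $f$ is a cartesian fibration and $g$ is a cocartesian fibration.
\item If $X$ is two-sided, then $\eta$ is stable.
\end{enumerate}
\end{lem}

\begin{proof}
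The map $\eta$ factors as $X\to X\times_CC^\two\to A^\two\times_A(X\times_CC^\two)$, and the middle span is two-sided if $X$ is. By duality it suffices to prove each claim for $i\colon X\to A^\two\times_AX=q\comma A$.

Claim (iii) follows from Observation~\ref{obs:equivalences}(ii). For (i), the Yoneda lemma \cite[3.2.4]{RV}, in its dual form, says that $i$ is a module equivalence over $A\times X$. Now apply Observation~\ref{obs:equivalences}(i).

For (ii), restriction along $g$ merely replaces $X$ by $X(g,1)$, so we may assume that $g$ is an identity. Then $i(1,f)$ factors as
\[X(1,f)\longrightarrow(A')^\two\times_{A'}X(1,f)\simeq(A')^\two\times_AX\longrightarrow(A\comma f)\times_AX.\]
The first map is a module equivalence by (i). The second is a pullback of the canonical map $k\colon(A')^\two\to A\comma f$. Since $f$ is a cartesian fibration, $k$ has a right adjoint with invertible counit \cite[\S2.4]{RV}. Such an adjunction is fibred over the codomain of $k$ \cite[3.6.9]{Elements}, so Observation~\ref{obs:equivalences}(ii) applies.
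\end{proof}

\subsection{The virtual $\infty$-equipment of modules}\label{ssec:coherent}

A \emph{virtual double $\infty$-category} is a generalized non-symmetric $\infty$-operad $\mathbb X\to\Delta\op$ in the sense of \cite{GH}. It is a \emph{double $\infty$-category} if this functor is a cocartesian fibration. We call it a \emph{virtual $\infty$-equipment} if it has restrictions and units as in \cite[4.2.5]{RV}, with universal properties expressed by equivalences between spaces of cells. An \emph{$\infty$-equipment} is a double $\infty$-category with all companions and conjoints; compare \cite{Ruit}.

\begin{defn}
Let $\mathbb S\to\Delta\op$ be Haugseng's double $\infty$-category of spans \cite{HSpans} in the underlying quasi-category of $\K$. Its objects over $[n]$ are strings of $n$ spans, and cocartesian transport along an active map composes spans by pullback. Define $\MOD(\K)\subset\mathbb S$ to be the full subcategory on the strings of modules.
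\end{defn}

This subcategory is closed under passing to substrings, and membership is tested one span at a time. It therefore inherits the inert lifts and the Segal conditions of $\mathbb S$, and is a virtual double $\infty$-category. Its spaces of cells with given boundary are the spaces $\Map_{B\times D}(P,H)$ of \ref{rec:cells}. Cells are composed by forming pullbacks and composing maps of spans. So $\Mod_\K$ is recovered by taking path components of these spaces. We call a composite \emph{coherent} if all the maps \eqref{eq:composite} are equivalences.

\begin{prop}\label{prop:composites}
Let $P$ be the span of a non-empty string of modules from $A$ to $C$, and let $\mu\colon P\to L$ be a map to a module over $A\times C$. The following are equivalent:
\begin{enumerate}
\item $\mu$ is a composite in $\Mod_\K$;
\item $\mu$ is a stable reflection;
\item $\mu$ is a coherent composite.
\end{enumerate}
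\end{prop}

\begin{proof}
Assume (ii). The map $F\times_A\mu\times_CG$ is the restriction of $\mu$ along the legs $F\to A$ and $G\to C$. It is thus a module equivalence over $F\times G$, and hence over $B\times D$ by Observation~\ref{obs:equivalences}(i). This proves (iii), which implies (i).

Assume (i), and let $f\colon A'\to A$ and $g\colon C'\to C$ be arbitrary. Consider the square of spans from $A'$ to $C'$
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
P(g,f)\ar[r]\ar[d]_{\mu(g,f)}&(A\comma f)\times_AP\times_C(g\comma C)\ar[d]\\
L(g,f)\ar[r]&(A\comma f)\times_AL\times_C(g\comma C).}}
\end{equation}
Its rows are restrictions of $P\to P^\sharp$ and $L\to L^\sharp$, so they are module equivalences by Lemma~\ref{lem:sharp}(iii). Since $A\comma f$ and $g\comma C$ are modules, (i) says that the right-hand map induces a bijection on $\pi_0\Map_{A'\times C'}(-,H)$ for every module $H$. The same then holds for $\mu(g,f)$.

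Apply Lemma~\ref{lem:corep} to the functor $\Map_{A'\times C'}(P(g,f),-)$ on $\Mod(A',C')$ and its element $\mu(g,f)$. Surjectivity on $\pi_0$ gives the first hypothesis of that lemma, and injectivity gives the second. Thus $\mu(g,f)$ is a reflection.
\end{proof}

\begin{thm}\label{thm:coherent}
For every $\infty$-cosmos $\K$, $\MOD(\K)$ is a virtual $\infty$-equipment, and every composite in $\Mod_\K$ is coherent.
\end{thm}

\begin{proof}
Restrictions have the required universal property because they are pullbacks. For the unit $A\to A^\two$ we argue as in \cite[4.2.4]{RV}. We must show that $F\times_AG\to F\times_AA^\two\times_AG$ is a module equivalence for the spans $F$ and $G$ of any two strings. If both strings are empty, this is the Yoneda lemma. If the first is non-empty, the map is a pullback of $F\to F\times_AA^\two$, which has a fibred adjoint. The remaining case is dual. So units are coherent. Proposition~\ref{prop:composites} deals with all other composites.
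\end{proof}

\subsection{The existence of composites}\label{ssec:criterion}

\begin{thm}\label{thm:criterion}
For an $\infty$-cosmos $\K$ the following are equivalent.
\begin{enumerate}
\item Modules compose in $\K$.
\item $\MOD(\K)$ is an $\infty$-equipment.
\item For every span $(q,p)\colon X\to A\times C$, the modules $q\comma A$ and $C\comma p$ have a composite.
\item Every two-sided span has a stable reflection.
\item Every span has a reflection, and $u(g,f)$ is a module equivalence whenever $u$ is one, $f$ is a cartesian fibration and $g$ is a cocartesian fibration.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (iii). If (iii) holds, every $X^\sharp$ has a stable reflection by Proposition~\ref{prop:composites}, and (iv) follows from Lemma~\ref{lem:sharp}(iii). The same proposition, together with the existence of units, shows that (iv) implies (i).

Assume (iv). For any span $X$, choose a stable reflection $X^\sharp\to L$. By Lemma~\ref{lem:sharp}, $X\to L$ is a reflection and remains one after restriction along $f$ and $g$ as in (v). By uniqueness, every reflection has this property. If $u\colon X\to Y$ is a module equivalence and $\rho$ is a reflection of $Y$, then $\rho u$ is a reflection of $X$. So (v) follows by 2-of-3.

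Assume (v), and let $\mu\colon P\to L$ be a reflection of a two-sided span. For any $f$ and $g$, the projection $A\comma f\to A$ is a cartesian fibration and $g\comma C\to C$ is a cocartesian fibration. The right-hand map of \eqref{eq:square} is therefore a module equivalence over $(A\comma f)\times(g\comma C)$, and hence over $A'\times C'$. So are the rows, and consequently so is $\mu(g,f)$. This proves (iv).

Assume (i), so that all strings have coherent composites. Let $E$ be a string of $n$ modules, and let $\phi\colon[m]\to[n]$. The cocartesian transport $\phi_!E$ in $\mathbb S$ consists of the spans of $m$ consecutive substrings of $E$. Replace each by its composite to obtain a string of modules $E'$. We claim that $E\to\phi_!E\to E'$ is cocartesian in $\MOD(\K)$. We must check, for every $\psi\colon[k]\to[m]$ and every string $H$ of $k$ modules, that
\[\Map(\psi_!E',H)\longrightarrow\Map(\psi_!\phi_!E,H)\]
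is an equivalence. The Segal condition reduces this to $k\leq1$. The case $k=0$ is trivial, and the case $k=1$ follows by applying \eqref{eq:composite} to one substring at a time. Thus $\MOD(\K)$ is a double $\infty$-category. The modules $B\comma f$ and $f\comma B$ are a companion and a conjoint of $f\colon A\to B$ by the identities of \cite[4.4.1]{RV}. This proves (ii).

Finally assume (ii). Let $\mu\colon E\to L$ be a cocartesian lift of the active map contracting a string $E$. Given a longer string $(F,E,G)$, take a cocartesian lift of the map that contracts only $E$. Composing with inert maps shows that its components are $\mu$ and identities. Its universal property says that \eqref{eq:composite} is an equivalence, which proves (i).
\end{proof}

Right extensions of modules \cite[5.2.1]{RV} are the structure through which pointwise Kan extensions are defined. Right liftings are their horizontal duals.

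\begin{cor}\label{cor:closed}
Suppose that modules compose, and that restriction $\Mod(A,C)\to\Mod(A',C')$ has a right adjoint for all $f$ and $g$ as in Theorem~\ref{thm:criterion}(v). Then all right extensions and right liftings of modules exist.
\end{cor}

\begin{proof}
Let $(q,p)\colon E\to A\times B$ be a module, and let $p_*$ be right adjoint to restriction along the cartesian fibration $p$. For $F\in\Mod(B,C)$ and $H\in\Mod(A,C)$ we have
\[\Map_{A\times C}(E\times_BF,H)\simeq\Map_{E\times C}(F(1,p),H(1,q))\simeq\Map_{B\times C}(F,p_*H(1,q)).\]
Any string from $B$ to $C$ may be replaced by its composite $F$ on both sides. So $p_*H(1,q)$ is the right extension of $H$ along $E$. Liftings are dual.
\end{proof}

\subsection{Presentable $\infty$-cosmoi}\label{ssec:presentable}

We call $\K$ \emph{presentable} if its underlying quasi-category is presentable and it has tensors $J\otimes X$ by small quasi-categories, preserving colimits in each variable. A functor is \emph{exponentiable} if pullback along it preserves colimits and tensors.

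\begin{lem}\label{lem:retract}
In any $\infty$-cosmos, a groupoidal span $H$ is a module if $H\to H^\sharp$ has a retraction over $A\times C$.
\end{lem}

\begin{proof}
We show that the second map $k\colon H^\two_A\to C\comma p$ of \eqref{eq:lifting} is an equivalence, the first being dual. Applying $\Fun(T,-)$, we may work in $\qCat$. By hypothesis $i\colon H\to C\comma p$ has a retraction $r$ over $A\times C$.

Each object $(\gamma\colon c\to pe,\,e)$ of $C\comma p$ has a natural arrow to $ie$ lying over $(\mathrm{id},\gamma)$. Applying $r$ to this arrow defines $s\colon C\comma p\to H^\two_A$ with $ks\simeq\mathrm{id}$. For $\chi\colon e'\to e$ in $H^\two_A$, the arrow $i\chi$ factors naturally as $ie'\to(p\chi,e)\to ie$. The first factor lies over an isomorphism of $A\times C$. Since $H$ is groupoidal, $r$ inverts that factor. Hence $sk\simeq\mathrm{id}$.
\end{proof}

\begin{prop}\label{prop:presentable}
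In a presentable $\infty$-cosmos every span has a reflection. If moreover cartesian and cocartesian fibrations are exponentiable, then modules compose, and all right extensions and right liftings of modules exist.
\end{prop}

\begin{proof}
As $H$ varies, the maps \eqref{eq:lifting} are natural transformations between right adjoint functors from $\K/(A\times C)$ to $\K/(A^\two\times C)$ and to $\K/(A\times C^\two)$, respectively. Testing against generators shows that the modules are the objects local for a set of maps. They are therefore reflective \cite[5.5.4.15]{HTT}.

Now let $f$ and $g$ be as in Theorem~\ref{thm:criterion}(v). The functor $f\times g$ is a composite of a cartesian and a cocartesian fibration. So pullback along it preserves tensors and has a right adjoint $\Pi$. Let $H\in\Mod(A',C')$. By adjunction, $\Pi H$ is local for $[1]\otimes X\to X$ for every span $X$, which says that it is groupoidal. By Lemma~\ref{lem:sharp}(ii) it is also local for every $X\to X^\sharp$. Taking $X=\Pi H$ and using Lemma~\ref{lem:retract}, we find that $\Pi H$ is a module. Hence pullback along $f\times g$ preserves module equivalences. Now apply Theorem~\ref{thm:criterion} and Corollary~\ref{cor:closed}.
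\end{proof}

\begin{ex}\label{ex:presheaves}
Cartesian and cocartesian fibrations of quasi-categories are exponentiable \cite{AF}, so we recover \cite[5.7]{Leoncini}. The hypothesis passes to $\qCat$-valued presheaves on any small $(\infty,2)$-category, because limits, colimits and tensors are pointwise and a fibration is a pointwise fibration. It also passes to accessible enriched localizations whose reflector preserves finite limits. Modules compose in all of these.
\end{ex}

\section{Modules between enriched categories}\label{sec:enriched}

Let $\V$ be a presentable cartesian closed quasi-category that is not equivalent to a point. In \S\ref{ssec:enriched} we describe the $\infty$-cosmos of $\V$-categories and formulate a condition on $\V$. We show in \S\ref{ssec:necessity} that the condition is necessary for modules to compose, by examining two colimits of modules. In \S\ref{ssec:sufficiency} we show that it is sufficient, by embedding $\V$ in a topos in which every object is covered by its points.

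\subsection{Enriched categories as presheaves}\label{ssec:enriched}

The initial object of $\V$ is strict. We may therefore choose a small dense full subcategory $\D\subset\V$ that contains the terminal object $1$ and no initial object. We regard $\V$ as an accessible reflective subcategory of $\Psh=\Fun(\D\op,\Sp)$; it contains the empty presheaf. A \emph{point} of a presheaf is a map from $1$.

Let $\K_0$ be the $\infty$-cosmos of presheaves of quasi-categories on $\D$. By the \emph{objects} and \emph{arrows} of $X\in\K_0$ we mean those of $X(1)$. Two objects have a \emph{hom-presheaf} $X(e,e')\in\Psh$. Let $RX(d)\subset X(d)$ be the full subcategory on the essential image of $X(1)\to X(d)$. Then $R$ is a coreflection of $\K_0$ onto the presheaves with $RX=X$.

\begin{defn}[$\V$-categories]
A \emph{$\V$-category} is a presheaf $X\in\K_0$ such that $RX=X$ and all hom-presheaves of $X$ lie in $\V$. It is a \emph{$\V$-groupoid} if it is a presheaf of spaces. We write $\CatV$ for the full sub-$(\infty,2)$-category of $\K_0$ on the $\V$-categories.
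\end{defn}

This agrees with the definition of Gepner and Haugseng \cite{GH}. Indeed, categories enriched in $\Psh$ are the Segal objects of $\Psh$ whose object of objects is constant and whose value at $1$ is complete \cite[\S7]{HRect}. A Segal space is in turn a quasi-category equipped with an essentially surjective map from a space \cite{Flagged}.

Finite limits and cotensors in $\CatV$ are obtained by applying $R$ to those of $\K_0$. A functor of $\V$-categories is an equivalence if it is essentially surjective on objects and an equivalence on hom-presheaves. Posets, regarded as constant presheaves, are $\V$-categories, and $\Map([n],\Fun(X,Y))\simeq\Map([n]\times X,Y)$.

Applied to objects of $\V$, the coreflection gives a functor $R\colon\V\to\CatV$ that preserves finite limits. The $\V$-groupoid $Rx$ has the points of $x$ as objects, and the pullbacks $1\times_x1$ as hom-objects. For objects $e,e'$ of a $\V$-category $X$, the comma object $e\comma e'$ in $\CatV$ is $R(X(e,e'))$.

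\begin{defn}[admissible bases]\label{defn:admissible}
We call $\V$ \emph{admissible} if
\begin{enumerate}[label=(\alph*)]
\item $R\colon\V\to\CatV$ is fully faithful; and
\item for all $x,y\in\V$ and all functors $Rx\to G\leftarrow Ry$ to a $\V$-groupoid, the pullback $Rx\times_GRy$ in $\CatV$ is equivalent to $Rz$ for some $z\in\V$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:recognize}
A span of $\V$-categories $(q,p)\colon H\to A\times C$ is a module provided that:
\begin{enumerate}
\item $H(1)\to A(1)\times C(1)$ is a module of quasi-categories;
\item for each arrow $e\to e'$ inverted by $p$ and each object $e''$, the map
\[H(e',e'')\longrightarrow H(e,e'')\times_{A(qe,qe'')}A(qe',qe'')\]
is an equivalence;
\item the dual of \textup{(ii)} holds for arrows inverted by $q$.
\end{enumerate}
\end{lem}

\begin{proof}
By (i) the maps \eqref{eq:lifting} are essentially surjective. On the hom-presheaf from $e\to e'$ to $e_1\to e_1'$, the first of them is
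\[H(e,e_1)\times_{H(e,e_1')}H(e',e_1')\longrightarrow H(e,e_1)\times_{A(qe,qe_1')}A(qe',qe_1').\]
This is an equivalence by (ii). The second map is dual.
\end{proof}

\subsection{Pushouts of modules}\label{ssec:necessity}

\begin{lem}\label{lem:pushouts}
If modules compose in $\CatV$, then the quasi-categories $\Mod(A,C)$ have pushouts, and all restriction functors preserve them.
\end{lem}

\begin{proof}
Let $J$ be the poset $1\leftarrow0\to2$. For $M\colon J\to\CatV$, let $\int M$ be its cocartesian Grothendieck construction, formed pointwise on $\D$. This is a $\V$-category, since each of its hom-presheaves is either empty or a hom-presheaf of some $M_j$. The construction is 2-functorial, and for diagrams over a fixed $Z$ it commutes with pullback along $Z'\to Z$.

Suppose that $M$ is a diagram in $\Mod(A,C)$. By Lemma~\ref{lem:modules} it is a module in $\Fun(J,\CatV)$ between the constant diagrams at $A$ and $C$. Applying $\int$ to its two fibred adjunctions shows that $\int M$ is a two-sided span from $A$ to $C$.

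Pointwise, $\int M$ is the double mapping cylinder $M_1\amalg_{M_0}(J\times M_0)\amalg_{M_0}M_2$. If $H$ is a module, then $\Fun_{A\times C}(M_0,H)$ is a Kan complex. As $J$ is weakly contractible, we get
\[\Map_{A\times C}({\textstyle\int}M,H)\simeq\Map_{A\times C}(M_1,H)\times_{\Map_{A\times C}(M_0,H)}\Map_{A\times C}(M_2,H).\]
So a cocone from $M$ to a module $L$ is a pushout if and only if the induced map $\int M\to L$ is a reflection. By Theorem~\ref{thm:criterion}, $\int M$ has a stable reflection. Since $\int$ commutes with restriction, the result follows.
\end{proof}

\begin{prop}\label{prop:necessity}
If modules between $\V$-categories have pushouts that are preserved by restriction, then $\V$ is admissible.
\end{prop}

\begin{proof}
For $x\in\V$, let $\Sigma x$ be the $\V$-category with objects $0,1$, trivial endomorphisms, $\Sigma x(0,1)=x$ and $\Sigma x(1,0)=\emptyset$.

\emph{Step 1: $R$ is conservative.} First let $u\colon y\to x$ be a map whose fibre over every point of $x$ is terminal. Let $Tx$ be obtained by gluing the end of $[1]$ to the start of $\Sigma x$. It has objects $0,1,2$, with $Tx(0,1)=1$ and $Tx(1,2)=Tx(0,2)=x$. The left-hand square below, whose vertical maps are the inclusions of the objects $1,2$, is a pointwise pushout:
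\[\xymatrix{\Sigma y\ar[r]\ar[d]&\Sigma x\ar[d]&&\{2\}\ar@{=}[r]\ar[d]&\{2\}\ar[d]\\
Ty\ar[r]&Tx&&\Sigma y\ar[r]^{\Sigma u}&\Sigma x.}\]

Its four corners are modules from $Tx$ to $1$, by Lemma~\ref{lem:recognize}. Indeed, since $y(1)\simeq x(1)$, the value of each corner at $1$ is either $Tx(1)$ or its cosieve on $\{1,2\}$. This gives conditions (i) and (iii). Condition (ii) has content only for an arrow into $2$ and for $e''=2$. There it asks that a fibre of $u$, or of the identity of $x$, be terminal.

The square is therefore a pushout in $\Mod(Tx,1)$. Restricting it to the full subcategory of $Tx$ on $\{0,2\}$ gives the right-hand square. By hypothesis this is again a pushout of modules. So $\Sigma u$, and hence $u$, is an equivalence.

Now suppose only that $Ru$ is an equivalence, and let $z$ be the fibre of $u$ over a point. Then $Rz\simeq1$. Thus $z$ has an essentially unique point $1\to z$, and this point is a monomorphism. By the case just treated it is an equivalence. Applying that case once more shows that $u$ is an equivalence.

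\emph{Step 2: condition \textup{(b)}.} Let $\phi\colon Rx\to G$ and $\psi\colon Ry\to G$ be functors to a $\V$-groupoid. Put $A=\Sigma x$ and $C=\Sigma y$, and consider the modules from $A$ to $C$
\[M_0=(0\comma A)\times(C\comma0),\qquad M_1=(1\comma A)\times(C\comma1).\]
Their fibres over the object $(1,0)$ of $A\times C$ are $Rx$ and $Ry$. Any $\V$-groupoid $G'$, placed over $(1,0)$, is also a module, being equivalent to $(1\comma A)\times G'\times(C\comma0)$. Using two pushouts, form the colimit $L$ in $\Mod(A,C)$ of
\[M_0\longleftarrow Rx\xrightarrow{\ \phi\ }G\xleftarrow{\ \psi\ }Ry\longrightarrow M_1.\]
On fibres over $(1,0)$ the two outer maps are equivalences. Since restriction preserves pushouts, the fibre of $L$ over $(1,0)$ is $G$.

Let $e_0$ and $e_1$ be the images in $L$ of the objects $(\mathrm{id},\mathrm{id})$ of $M_0$ and $M_1$. They lie over $(0,0)$ and $(1,1)$. In $M_0$, transport of $(\mathrm{id},\mathrm{id})$ to the fibre over $(1,0)$ is the identity of $Rx$. By naturality, transport of $e_0$ is $\phi$, and likewise transport of $e_1$ is $\psi$. Put $z=L(e_0,e_1)\in\V$. Then \eqref{eq:homs} gives
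\[Rz\simeq Rx\times_GRy,\]
where the projections are induced by the maps $z\to A(0,1)=x$ and $z\to C(0,1)=y$.

\emph{Step 3: condition \textup{(a)}.} Given $\phi\colon Rx\to Ry$, apply Step 2 with $G=Ry$ and $\psi$ the identity. The map $z\to x$ is inverted by $R$, so it is an equivalence by Step 1. The resulting map $x\simeq z\to y$ induces $\phi$. Thus $\Map(x,y)\to\Map(Rx,Ry)$ is surjective on $\pi_0$. Apply Lemma~\ref{lem:corep} to the functor $\Map(Rx,R-)$ on $\V$ and the identity of $Rx$; its second hypothesis holds by Step 1. We conclude that $R$ is fully faithful.
\end{proof}

\subsection{Covering by points}\label{ssec:sufficiency}

Declare a sieve on $d\in\D$ to be \emph{covering} if it contains every point of $d$. This is a Grothendieck topology. Stability under pullback is clear, and transitivity holds because the only covering sieve on $1$ is the maximal one. Let $\ell$ denote sheafification, which preserves finite limits \cite[6.2.2.7]{HTT}.

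\begin{obs}\label{obs:points}
This topology has the following properties.
\begin{enumerate}
\item Evaluation at $1$ preserves colimits and inverts covering sieves. Hence $F(1)\simeq(\ell F)(1)$.
\item A monomorphism of presheaves that is surjective on points is inverted by $\ell$, since its pullbacks to representables are covering sieves.
\item By (ii), the points of a sheaf $F$ form an effective epimorphic family. So a map of sheaves over $F$ is an equivalence if it is one on the fibre over each point \cite[6.2.3.16]{HTT}.
\end{enumerate}
\end{obs}

Let $\K_1\subset\K_0$ consist of the sheaves of quasi-categories whose hom-presheaves lie in $\V$. It is closed under finite limits and cotensors. So its modules and two-sided spans are those of $\K_0$ whose three objects lie in $\K_1$. Let $\mathcal G\subset\K_1$ consist of those objects that are sheaves of spaces.

\begin{lem}\label{lem:sheaves}
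If $\V$ is admissible, then every object of $\V$ is a sheaf, and $R\colon\K_1\to\CatV$ is an equivalence of $(\infty,2)$-categories. Moreover $x\times_Gy\in\V$ for every cospan $x\to G\leftarrow y$ with $x,y\in\V$ and $G\in\mathcal G$.
\end{lem}

\begin{proof}
Let $y\in\V$. By \ref{defn:admissible}(a), $\Map(-,y)$ inverts $Rd\to d$ for every $d\in\D$. A covering sieve $U\subset d$ contains $Rd$. Put $U'=\colim_{d'\to U}Rd'$, the colimit being taken in $\Psh$. Since $U=\colim_{d'\to U}d'$, the functor $\Map(-,y)$ inverts $U'\to U$. This map factors through the subobject $Rd$, giving
\[U'\longrightarrow Rd\longrightarrow U\longrightarrow d.\]
Both composites of two consecutive maps are inverted by $\Map(-,y)$. By 2-of-6 so is $U\to d$. Thus $y$ is a sheaf.

Regard the objects of $\K_0$ as complete Segal objects of $\Psh$, and apply $\ell$ degreewise. For $X\in\K_1$, Observation~\ref{obs:points}(ii) gives $\ell RX\simeq X$. For $X\in\CatV$, the map $X\to\ell X$ is an equivalence at $1$ by Observation~\ref{obs:points}(i). It is also an equivalence on hom-presheaves, since these are sheaves and $\ell$ preserves finite limits. So $\ell X\in\K_1$ and $X\simeq R\ell X$. Hence $R$ is an equivalence of underlying quasi-categories. As it preserves finite cotensors, it is an equivalence of $(\infty,2)$-categories.

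This equivalence identifies $\mathcal G$ with the $\V$-groupoids and $x$ with $Rx$. The last claim is therefore \ref{defn:admissible}(b).
\end{proof}

Let $\Omega$ be the presheaf of large quasi-categories $d\mapsto\Psh/d$. When $\V$ is admissible, let $\Omega'(d)\subset\Omega(d)$ be the full subcategory of sheaves over $d$ whose fibres over all points of $d$ lie in $\mathcal G$. These subcategories are stable under pullback. The next proof adapts the construction of separated objects by suspension from \cite{CORS}.

\begin{lem}\label{lem:fibrewise}
If $\V$ is admissible, then each inclusion $\Omega'(d)\subset\Omega(d)$ has a left adjoint, and these commute with pullback. They thus define a left adjoint $\lambda\colon\Omega\to\Omega'$ to the inclusion of presheaves.
\end{lem}

\begin{proof}
Choose a set of maps $s\to t$ in $\Psh$ whose local objects are those of $\V$. Since $\V$ is cartesian closed, it is an exponential ideal in $\Psh$. So a presheaf $y$ lies in $\V$ if and only if all the maps $y^t\to y^s$ are equivalences.

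Write $\hat s=1\amalg_s1$ for the unreduced suspension in $\Psh$. For a sheaf $G$, the map $G^{\hat t}\to G^{\hat s}$ is a map of sheaves over $G\times G$. Its fibre over a point $(e,e')$ is $G(e,e')^t\to G(e,e')^s$. By Observation~\ref{obs:points}(iii), $G$ lies in $\mathcal G$ if and only if all the maps $G^{\hat t}\to G^{\hat s}$ are equivalences.

Exponentials in slices of $\Psh$ commute with pullback. So by the same observation, a sheaf $E$ over $d$ lies in $\Omega'(d)$ if and only if the maps $E^{\hat t\times d}\to E^{\hat s\times d}$ of exponentials in $\Psh/d$ are equivalences. It follows that $\Omega'(d)$ consists of the objects of $\Psh/d$ that are local for the following set of maps, where $d'\to d$ ranges over $\D/d$:
\[U\longrightarrow d'\quad(U\text{ a covering sieve}),\qquad\hat s\times d'\longrightarrow\hat t\times d'.\]
Hence $\Omega'(d)$ is reflective.

Pullback along $d_1\to d$ preserves colimits. It sends each displayed map to a colimit of the corresponding maps for $d_1$, as one sees by writing $d'\times_dd_1$ as a colimit of representables. It therefore preserves local equivalences as well as local objects, and so commutes with the reflections.
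\end{proof}

\begin{prop}\label{prop:sufficiency}
If $\V$ is admissible, then modules compose in $\CatV$, and all right extensions and right liftings of modules exist.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sheaves} we may work in $\K_1$. Let $A,C\in\K_1$, and put $Q=C\op\times A$. Write $\int Q\to\D\op$ for the cocartesian fibration that $Q$ classifies. There are equivalences, natural in $A$ and $C$,
\begin{equation}\label{eq:classify}
\Mod_{\K_0}(A,C)\simeq\Fun({\textstyle\int}Q,\Sp)\simeq\Fun(Q,\Omega).
\end{equation}
For the first, a module in $\K_0$ is a pointwise module by Lemma~\ref{lem:modules}. By the natural classification of modules in $\qCat$, it corresponds to a pointwise left fibration over $Q$, that is, to a left fibration over $\int Q$. The second holds because $\int Q$ is the colimit of $Q$ weighted by $d\mapsto(\D/d)\op$ \cite{GHN}; compare \cite{Martini}. The map $Q\to\Omega$ corresponding to $H$ sends $(c,a)\in Q(d)$ to the pullback $H_{a,c}\to d$ of $H$ along $(a,c)\colon d\to A\times C$.

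We claim that $H$ lies in $\K_1$ if and only if every $H_{a,c}$ lies in $\Omega'(d)$. Necessity is clear, since $\K_1$ contains $\D$ and is closed under pullbacks.

Conversely, suppose that every $H_{a,c}$ lies in $\Omega'(d)$. Write $N_nH$ for the presheaf of spaces $d\mapsto\Map([n],H(d))$. The pullbacks of $N_0H\to N_0A\times N_0C$ to representables are the maps of sheaves $H_{a,c}\to d$. So this map is right orthogonal to covering sieves, and $N_0H$ is a sheaf. Then $N_1H$ is a sheaf by \eqref{eq:arrows}, and every $N_nH$ is a sheaf by the Segal condition. By \eqref{eq:homs}, applied in $\K_0$, each hom-presheaf of $H$ has the form
\[A(a,a')\times_{H(c,a')}C(c,c')\]
with $H(c,a')\in\Omega'(1)=\mathcal G$. It lies in $\V$ by Lemma~\ref{lem:sheaves}. This proves the claim.

Thus \eqref{eq:classify} identifies $\Mod_{\K_1}(A,C)$ with $\Fun(Q,\Omega')$. Postcomposition with $\lambda$ gives a reflection $\Mod_{\K_0}(A,C)\to\Mod_{\K_1}(A,C)$. It commutes with restriction, which is precomposition. A two-sided span $P$ in $\K_1$ has a stable reflection $P\to L$ in $\K_0$ by Example~\ref{ex:presheaves}. Then $P\to L\to\lambda L$ is a stable reflection in $\K_1$, and modules compose by Theorem~\ref{thm:criterion}.

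Finally, $\Mod_{\K_1}(A,C)$ is the localization of $\Fun(\int Q,\Sp)$ at a set of maps, so it is presentable. Its colimits are obtained by applying $\lambda$ to pointwise colimits, so restriction preserves them. Hence restriction has a right adjoint, and Corollary~\ref{cor:closed} applies.
\end{proof}

\subsection{The classification}

Lemma~\ref{lem:pushouts} and Propositions~\ref{prop:necessity} and~\ref{prop:sufficiency} together prove the following.

\begin{thm}\label{thm:enriched}
For a non-trivial presentable cartesian closed quasi-category $\V$, the following are equivalent.
\begin{enumerate}
\item Modules compose in $\CatV$.
\item Modules between $\V$-categories have pushouts, and restriction preserves them.
\item $\V$ is admissible.
\end{enumerate}
When these hold, $\MOD(\CatV)$ is an $\infty$-equipment, and all right extensions and right liftings of modules exist.\qed
\end{thm}

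\begin{cor}\label{cor:n-categories}
Let $n\geq1$. Modules compose in the $\infty$-cosmos of $(\infty,n)$-categories, as modelled by $\Theta_n$-spaces, if and only if $n=1$.
\end{cor}

\begin{proof}
The mapping quasi-categories of this $\infty$-cosmos are those underlying its internal homs. So by \cite{BSP,HRect} it presents $\CatV$, where $\V$ is the quasi-category of $(\infty,n-1)$-categories. The case $n=1$ is Example~\ref{ex:presheaves}. For $n\geq2$, the inclusion $\{0,1\}\to[1]$ is a monomorphism in $\V$ that is bijective on points. It is inverted by $R$ but is not an equivalence, so $\V$ is not admissible.
\end{proof}

By Proposition~\ref{prop:presentable}, every span of $(\infty,n)$-categories does have a reflection. What fails is base change, so no axiom asserting only the existence of colimits can remove the word ``virtual'' from \cite[4.2.6]{RV}.

\begin{ex}[categories with local mapping spaces]
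Let $\V$ be a non-trivial accessible reflective subcategory of $\Sp$, and take $\D=\{1\}$. Then $R$ is an inclusion and \ref{defn:admissible}(a) holds. So modules compose if and only if $x\times_Gy\in\V$ whenever $x$, $y$ and all path spaces of $G$ lie in $\V$.

The fibres of $x\times_Gy\to x\times y$ are path spaces of $G$. The condition therefore holds when $\V$ is closed under extensions, as the truncated spaces are. Hence modules compose for $(m,1)$-categories, and in particular for ordinary categories. It fails for spaces local with respect to rational homology, since $B\mathbb Q\times_{B(\mathbb Q/\mathbb Z)}1\simeq S^1$. So (b) does not follow from (a).

Closure under extensions is not necessary. Let $\V$ consist of the 1-types local for $BS_5\to BC_2$, that is, those whose fundamental groups contain no copy of the symmetric group $S_5$. It contains $BA_5$ and $BC_2$ but not $BS_5$. For $x,y,G$ as above, $x\times_Gy$ is a 1-type, and $\pi_1(x\times_Gy)\to\pi_1x\times\pi_1y$ has abelian kernel $\pi_2G$. A homomorphism from $S_5$ to $\pi_1(x\times_Gy)$ carries the perfect group $A_5$ into this kernel, and so kills it. Thus $\V$ is admissible.
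\end{ex}

\section{Slices and quasi-categories with limits}\label{sec:slices-limits}

We conclude with two standard ways of producing new $\infty$-cosmoi: slicing, in \S\ref{ssec:slices}, and requiring limits, in \S\ref{ssec:limits}.

\subsection{Sliced $\infty$-cosmoi}\label{ssec:slices}

The arrow object of $A\to B$ in $\K/B$ is $A^\two_B=A^\two\times_{B^\two}B$. It consists of the arrows of $A$ that become invertible in $B$.

\begin{prop}\label{prop:slices}
Let $B$ be an object of any $\infty$-cosmos $\K$.
\begin{enumerate}
\item If modules compose in $\K$ and $B$ is groupoidal, then they compose in $\K/B$.
\item If modules compose in $\K/B$ and there is a functor $1\to B$, then they compose in $\K$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $A,C\in\K/B$ satisfy $A^\two_B\simeq A^\two$ and $C^\two_B\simeq C^\two$, and put $N=A\times_BC$. A span from $A$ to $C$ in $\K/B$ is an object over $N$. Its maps \eqref{eq:lifting} are the same whether computed in $\K/B$ or in $\K$. So it is a module in $\K/B$ if and only if it is a module over $A\times C$ in $\K$. In particular $N$ is a module in $\K$.

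We claim that a map over $N$ is a module equivalence in $\K/B$ if and only if it is one in $\K$. For a module $H$ over $N$, the space $\Map_N(-,H)$ is a fibre of $\Map_{A\times C}(-,H)\to\Map_{A\times C}(-,N)$, which gives one direction. For a module $H$ over $A\times C$, we have $\Map_{A\times C}(-,H)\simeq\Map_N(-,H\times_{A\times C}N)$, which gives the other. Restrictions in $\K$ and $\K/B$ agree, and any objects over $A$ and $C$ satisfy our initial assumption. So the two notions of stable reflection agree as well.

In case (i), every object of $\K/B$ satisfies that assumption. The span $P$ of a non-empty string of modules in $\K/B$ has a stable reflection $P\to L$ in $\K$. The map from $P$ to the module $N$ extends over $L$, giving a stable reflection in $\K/B$. In case (ii), place a string of modules of $\K$ over $B$ by means of $1\to B$. Its composite in $\K/B$ is a stable reflection in $\K$.
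\end{proof}

\begin{thm}\label{thm:slices}
Let $\V$ be as in \S\ref{sec:enriched}, and let $B$ be a non-empty $\V$-category. Modules compose in $\CatV/B$ if and only if $\V$ is admissible and $B$ is groupoidal. In particular, for $n\geq1$, modules between $(\infty,n)$-categories over a non-empty base $B$ compose if and only if $n=1$ and $B$ is an $\infty$-groupoid.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:slices} and Theorem~\ref{thm:enriched}, it remains to show that modules do not compose if $B$ is not groupoidal. In that case the fully faithful functor $B\to B^\two$ is not essentially surjective, so $B$ has a non-invertible arrow $\beta$.

Place $A=[2]$ over $B$ by sending $0\to1$ to an identity and $1\to2$ to $\beta$. Let $P$ be the poset
\[e_0\longrightarrow e_1\longleftarrow e_1'\longrightarrow e_2,\]
mapped to $A$ according to the subscripts. It is a span from $A$ to the terminal object of $\CatV/B$. The poset $A^\two_B\times_AP$ has just one element outside the image of $P$, namely $(0\to1,e_0)$, and $e_1$ is the only element of $P$ above it. Sending it to $e_1$ defines a left adjoint over $A$ to the inclusion of $P$. The other condition in \ref{rec:modules} is trivial, so $P$ is two-sided.

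Suppose that $P\to L$ is a stable reflection. As $L$ is groupoidal over $A$, the arrow $e_1'\to e_1$ becomes invertible in $L$. So $L$ has an arrow from the image of $e_0$ to the image of $e_2$. This arrow lies in the restriction of $L$ to $A'=\{0\to2\}$. The restriction of $P$ to $A'$ is the discrete poset $\{e_0,e_2\}$. Since $(A')^\two_B\simeq A'$, it is already a module by Lemma~\ref{lem:modules}. Stability makes it equivalent to the restriction of $L$. This is a contradiction, as it has no arrow from $e_0$ to $e_2$.
\end{proof}

\subsection{Quasi-categories with limits}\label{ssec:limits}

Let $\Phi$ be a set of small quasi-categories. Call a quasi-category \emph{complete} if it has limits of all shapes in $\Phi$, and call a functor \emph{continuous} if it preserves them. The small complete quasi-categories and the continuous functors form an $\infty$-cosmos $\qCat_\Phi$, whose finite limits and cotensors are computed in $\qCat$ \cite[\S6.3]{Elements}. By Lemma~\ref{lem:modules}, a span in $\qCat_\Phi$ is a module exactly when it is one in $\qCat$.

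The following is the analogue for spaces of a weak form of the soundness condition of \cite{ABLR}. The terminology follows \cite{LT}.

\begin{defn}[weak soundness]
The set $\Phi$ is \emph{weakly sound} if $\colim\colon\Fun(B\op,\Sp)\to\Sp$ is continuous for every small complete $B$.
\end{defn}

\begin{lem}\label{lem:continuous}
Let $A$ and $C$ be complete, and let $H$ be the module in $\qCat$ classified by $h\colon C\op\times A\to\Sp$. Then $H$ is a module in $\qCat_\Phi$ if and only if each $h(c,-)$ is continuous. In that case each fibre $H_c$ of $p$ is complete. Moreover, every functor over $A\times C$ from a span in $\qCat_\Phi$ to $H$ is then continuous.
\end{lem}

\begin{proof}
Suppose that $H$ is complete and that $q$ and $p$ are continuous. Then $c\comma p$ is complete and its projection to $A$ is continuous. Cartesian transport makes $H_c$ a coreflective subcategory of $c\comma p$ over $A$. So $H_c$ is complete, and the left fibration $H_c\to A$ is continuous.

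Let $D$ be a diagram in $H_c$ of a shape in $\Phi$, with limit $e$ lying over $a=\lim qD$. It defines a point of $\lim h(c,qD)$. The fibre of $h(c,a)\to\lim h(c,qD)$ over this point is the space of cones on $D$ lying over the limit cone on $qD$. That space is the fibre of $(H_c)_{/e}\to A_{/a}$ over the identity, which is contractible. Hence $h(c,-)$ is continuous.

Conversely, suppose that each $h(c,-)$ is continuous. Let $D\colon J\to H$ with $J\in\Phi$, and put $a=\lim qD$ and $c=\lim pD$. Cartesian transport along the second limit cone gives $D'\to D$, with $D'$ a diagram in $H_c$ over $qD$. Since $h(c,a)\simeq\lim h(c,qD)$, the first limit cone lifts to a cone on $D'$ in $H_c$. We obtain a cone on $D$ lying over both limit cones. For any object $e'$ over $(a',c')$, \eqref{eq:homs} gives
\[H(e',-)\simeq A(a',q-)\times_{h(c',q-)}C(c',p-).\]
Each of the three functors on the right sends our cone to a limit cone, so our cone is a limit. Thus $H$ is complete and $q$ and $p$ are continuous.

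The last assertion holds because $(q,p)$ is continuous and conservative.
\end{proof}

\begin{thm}\label{thm:limits}
Modules compose in $\qCat_\Phi$ if and only if $\Phi$ is weakly sound.
\end{thm}

\begin{proof}
Let $E$ be a module from $A$ to $B$ classified by $e\colon B\op\times A\to\Sp$, and let $H$ be a module from $A$ to $1$. Then $\Map_{A\times1}(E,H)\simeq\Map_{A\times B}(E,H\times B)$. So a reflection of the span $E\to A\times1$ is the same as a colimit of the diagram $b\mapsto e(b,-)$. This colimit is taken in $\Fun(A,\Sp)$ when we work in $\qCat$. By Lemma~\ref{lem:continuous}, it is taken among continuous functors when we work in $\qCat_\Phi$.

Suppose that $\Phi$ is weakly sound. Let $E$ and $F$ be modules in $\qCat_\Phi$ from $A$ to $B$ and from $B$ to $C$. Let $E\times_BF\to L$ be their composite in $\qCat$. By stability, the restriction of $L$ to $c\in C$ is the reflection of $E\times_BF_c\to A\times1$. It is therefore classified by a pointwise colimit, indexed by $F_c\op$, of continuous functors $e(b,-)$. Since $F_c$ is complete, this colimit is continuous. By Lemma~\ref{lem:continuous}, $L$ is a module in $\qCat_\Phi$ and $E\times_BF\to L$ is a stable reflection there. So modules compose by Theorem~\ref{thm:criterion}(iii).

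Conversely, suppose that modules compose. Let $B$ be small and complete, and let $D\colon J\to\Fun(B\op,\Sp)$ with $J\in\Phi$. Choose a small full subcategory $A\subset\Fun(B\op,\Sp)$ that contains the image of $D$ and is closed under limits of shapes in $\Phi$. The functor $e(b,a)=a(b)$ classifies a module $E$ in $\qCat_\Phi$. Its composite with the terminal module from $B$ to $1$ is a stable reflection of $E\to A\times1$. Let $l\colon A\to\Sp$ be the continuous functor classifying this composite.

Let $T$ be the free complete quasi-category on one object \cite[5.3.6.2]{HTT}. Each $a\in A$ determines a continuous functor $\bar a\colon T\to A$. By stability, $l\bar a$ is the colimit of $b\mapsto e(b,\bar a-)$ among continuous functors $T\to\Sp$. Evaluation at the generator is an equivalence from these functors to $\Sp$. So the canonical map $\colim_ba(b)\to l(a)$ is an equivalence for every $a$. Thus $\colim$ is continuous on $A$, and it preserves the limit of $D$.
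\end{proof}

\begin{ex}
For a regular cardinal $\kappa$, the opposite of a quasi-category with $\kappa$-small limits is $\kappa$-filtered. The opposite of one with finite products is sifted. So modules compose for $\kappa$-small limits and for finite products, by \cite[5.3.3.3, 5.5.8.11]{HTT}.

They do not compose for countable products. Let $Z$ be an infinite zigzag, let $B\op$ be its free completion under countable coproducts, and let $F\colon B\op\to\Sp$ send a family to its set of indices. For countable $I$, the projection from the category of elements of $F^I$ to $Z^I$ has a left adjoint, given by coproduct. Hence $\colim F^I$ is the classifying space of $Z^I$. This is contractible when $I$ is a point. It is disconnected when $I=\mathbb N$, because distances in $Z$ are unbounded.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ABLR} J.~Ad\'amek, F.~Borceux, S.~Lack, J.~Rosick\'y, \emph{A classification of accessible categories}, J. Pure Appl. Algebra 175 (2002), 7--30.

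\bibitem{Flagged} D.~Ayala, J.~Francis, \emph{Flagged higher categories}, Contemp. Math. 718 (2018), 137--173.

\bibitem{AF} D.~Ayala, J.~Francis, \emph{Fibrations of $\infty$-categories}, High. Struct. 4 (2020), 168--265.

\bibitem{BSP} C.~Barwick, C.~Schommer-Pries, \emph{On the unicity of the theory of higher categories}, J. Amer. Math. Soc. 34 (2021), 1011--1058.

\bibitem{CJSV} A.~Carboni, S.~Johnson, R.~Street, D.~Verity, \emph{Modulated bicategories}, J. Pure Appl. Algebra 94 (1994), 229--282.

\bibitem{CORS} J.~D. Christensen, M.~Opie, E.~Rijke, L.~Scoccola, \emph{Localization in homotopy type theory}, High. Struct. 4 (2020), 1--32.

\bibitem{CS} G.~Cruttwell, M.~Shulman, \emph{A unified framework for generalized multicategories}, Theory Appl. Categ. 24 (2010), 580--655.

\bibitem{GH} D.~Gepner, R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015), 575--716.

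\bibitem{GHN} D.~Gepner, R.~Haugseng, T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. 22 (2017), 1225--1266.

\bibitem{HRect} R.~Haugseng, \emph{Rectification of enriched $\infty$-categories}, Algebr. Geom. Topol. 15 (2015), 1931--1982.

\bibitem{HBimod} R.~Haugseng, \emph{Bimodules and natural transformations for enriched $\infty$-categories}, Homology Homotopy Appl. 18 (2016), 71--98.

\bibitem{HSpans} R.~Haugseng, \emph{Iterated spans and classical topological field theories}, Math. Z. 289 (2018), 1427--1488.

\bibitem{HHLN} R.~Haugseng, F.~Hebestreit, S.~Linskens, J.~Nuiten, \emph{Two-variable fibrations, factorisation systems and $\infty$-categories of spans}, Forum Math. Sigma 11 (2023), e111.

\bibitem{LT} S.~Lack, G.~Tendas, \emph{Virtual concepts in the theory of accessible categories}, J. Pure Appl. Algebra 227 (2023).

\bibitem{Leoncini} G.~Leoncini, \emph{Formal weakly enriched category theory}, arXiv:2609.28435.

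\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem{Martini} L.~Martini, \emph{Yoneda's lemma for internal higher categories}, arXiv:2103.17141.

\bibitem{NRS} H.~K. Nguyen, G.~Raptis, C.~Schrade, \emph{Adjoint functor theorems for $\infty$-categories}, J. Lond. Math. Soc. 101 (2020), 659--681.

\bibitem{RV} E.~Riehl, D.~Verity, \emph{Kan extensions and the calculus of modules for $\infty$-categories}, Algebr. Geom. Topol. 17 (2017), 189--271; arXiv:1507.01460.

\bibitem{Scratch} E.~Riehl, D.~Verity, \emph{Infinity category theory from scratch}, arXiv:1608.05314.

\bibitem{Elements} E.~Riehl, D.~Verity, \emph{Elements of $\infty$-category theory}, Cambridge Univ. Press, 2022.

\bibitem{Ruit} J.~Ruit, \emph{Formal category theory in $\infty$-equipments I}, arXiv:2308.03583.

\bibitem{Stevenson} D.~Stevenson, \emph{Model structures for correspondences and bifibrations}, arXiv:1807.08226.

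\bibitem{Street} R.~Street, \emph{Fibrations in bicategories}, Cahiers Topologie G\'eom. Diff\'erentielle 21 (1980), 111--160.

\end{thebibliography}

\end{document}
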